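\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\alg}{\mathbf}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Lo}{\mathrm{L}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Fm}{\alg{Fm}}
\newcommand{\tuple}{\overline}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}
\newcommand{\lm}{{\triangleright}}
\newcommand{\rmk}{{\triangleleft}}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Fg}{Fg}
\DeclareMathOperator{\sw}{sw}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Equational definitions of filters]{Equational definitions of filters on arbitrary algebraic counterparts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

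\begin{abstract}
A logic has equationally definable compact filters (EDCF) if membership in its finitely generated filters is expressible by equations. For logics whose algebraic counterpart is closed under subalgebras, Pra Baldi and P\v{r}enosil characterized the EDCF by two conditions: a filter extension property and the existence of certain smallest congruences. We prove that the second condition alone characterizes the EDCF, for every finitary logic, and that it need only be checked on the formula algebra. Moreover, the definition can always be made finitary and extended to the quasivariety generated by the algebraic counterpart. We also remove closure under subalgebras from the characterization of the local EDCF and from the correspondence with deduction theorems. This hypothesis turns out to be a substantial restriction: for logics with a conjunction given by a finite matrix, the EDCF is decidable when it holds and undecidable in general.
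\end{abstract}

\maketitle

\section{Introduction}

Much of the algebraic study of a propositional logic $\Lo$ depends on having a usable description of the filter $\Fg^{\alg{A}}(a_1, \dots, a_n)$ generated by finitely many elements of an algebra $\alg{A}$. Such descriptions are often equational. For intuitionistic logic and a Heyting algebra $\alg{A}$,
\[
b \in \Fg^{\alg{A}}(a_1, \dots, a_n) \iff a_1 \wedge \dots \wedge a_n \leq b.
\]
For {\L}ukasiewicz logic and an MV-algebra $\alg{A}$ one needs a disjunction of equations:
\[
b \in \Fg^{\alg{A}}(a_1, \dots, a_n) \iff (a_1 \wedge \dots \wedge a_n)^k \leq b \text{ for some } k \in \omega.
\]
For the logic of ideals of commutative unital rings one needs parameters:
\[
b \in \Fg^{\alg{A}}(a_1, \dots, a_n) \iff b = c_1 a_1 + \dots + c_n a_n \text{ for some } c_1, \dots, c_n \in \alg{A}.
\]
Pra Baldi and P\v{r}enosil~\cite{PP} call these three patterns the \emph{global}, \emph{local}, and \emph{parametrized} forms of the \emph{equational definability of compact filters} (EDCF).

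Their central results characterize the first two forms on prevarieties which contain the algebraic counterpart $\Alg \Lo$. They apply to $\Alg \Lo$ itself provided that this class is closed under subalgebras. In that case the local EDCF amounts to the \emph{absolute filter extension property} (absolute FEP), which says that filter generation commutes with restriction to subalgebras~\cite[Theorem~4.4]{PP}. The global EDCF amounts to the absolute FEP together with the following condition~\cite[Theorem~4.9]{PP}:
\begin{quote}
for all $a_1, \dots, a_n, b \in \alg{A} \in \Alg \Lo$ there is a smallest congruence $\theta$ with $\alg{A}/\theta \in \Alg \Lo$ and $b/\theta \in \Fg^{\alg{A}/\theta}(a_1/\theta, \dots, a_n/\theta)$.
\end{quote}

Our main result (Theorems~\ref{thm: global} and~\ref{thm: main}) is that this last condition is equivalent to the global EDCF on $\Alg \Lo$ for \emph{every} finitary logic. Neither closure under subalgebras nor the absolute FEP is needed, and it suffices to verify the condition for variables in the formula algebra. The conclusion is stronger too: we obtain, for each $n$, a \emph{finite} set of equations which works throughout the \emph{quasivariety} generated by $\Alg \Lo$. The quasivariety cannot be replaced by the variety (Example~\ref{ex: variety}). The local and parametrized forms admit corresponding improvements (Theorems~\ref{thm: local} and~\ref{thm: param}).

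The model for this result is the theorem of K\"ohler and Pigozzi~\cite{KP}, which derives the equational definability of principal congruences from the existence of certain smallest congruences without assuming congruence extension. Finite definitions of filters were previously obtained in~\cite[Theorem~5.4]{PP}, by way of the definability theorems of Campercholi and Vaggione~\cite{CV}, under the assumption that filter generation is first-order definable on a quasivariety. For the global and parametrized forms this assumption is now redundant. As a further consequence, the local and global EDCF coincide with the corresponding deduction--detachment theorems (DDT) for all weakly algebraizable logics (Theorem~\ref{thm: ddt}). This was proved for algebraizable logics in~\cite[Section~7]{PP}.

One might suspect that little happens outside the case where $\Alg \Lo$ is closed under subalgebras. Our second result shows otherwise. Consider logics with a conjunction which are presented by a single finite matrix. If $\Alg \Lo$ is closed under subalgebras, one can decide whether $\Lo$ has the local or the global EDCF (Fact~\ref{fact: decidable}). Without this hypothesis both problems are undecidable (Theorem~\ref{thm: undecidable}). By comparison, Moraschini~\cite{Mor} proved that it is decidable whether the logic of a finite matrix has an equational completeness theorem.

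Section~\ref{sec: prelim} fixes the terminology. Section~\ref{sec: param} introduces our two tools and applies them to the parametrized EDCF, and Section~\ref{sec: global} deals with the local and global forms. Deduction theorems are the subject of Section~\ref{sec: ddt} and decision problems that of Section~\ref{sec: decide}.

\section{Preliminaries}
\label{sec: prelim}

We follow the terminology of~\cite{Font,PP}. A \emph{logic} $\Lo$ is a finitary structural consequence relation on the formula algebra $\Fm$ over an infinite set of variables. Algebras are non-empty. A \emph{filter} on an algebra $\alg{A}$ is a subset closed under all instances in $\alg{A}$ of the rules valid in $\Lo$. We write $\Fg^{\alg{A}}(\tuple{a})$ for the filter generated by $\tuple{a} = a_1, \dots, a_n$, where $n = 0$ is allowed. Homomorphic preimages of filters are filters, so for each homomorphism $h\colon \alg{A} \to \alg{B}$
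\begin{equation} \label{eq: hom}
b \in \Fg^{\alg{A}}(\tuple{a}) \implies h(b) \in \Fg^{\alg{B}}(h(\tuple{a})).
\end{equation}
We abbreviate $b/\theta \in \Fg^{\alg{A}/\theta}(\tuple{a}/\theta)$ to $b \in \Fg^{\alg{A},\theta}(\tuple{a})$, and we identify equations with pairs of terms.

A \emph{subdirect class} $\K$ is a class closed under isomorphisms and subdirect products, including the empty product. A congruence $\theta$ on $\alg{A}$ is a \emph{$\K$-congruence} if $\alg{A}/\theta \in \K$. Such congruences are closed under arbitrary intersections. The quasivariety and the variety generated by $\K$ are denoted by $\Q(\K)$ and $\V(\K)$.

A \emph{basic translation} of $\alg{A}$ is a unary map obtained by fixing all arguments but one in a basic operation. A \emph{translation} is a possibly empty composite of basic translations. Call $a, b \in \alg{A}$ \emph{indiscernible} if $p(a)$ and $p(b)$ belong to the same filters for each translation $p$. Indiscernibility is the largest congruence compatible with all filters, and we write $\alg{A}^{*}$ for the quotient by it. The \emph{algebraic counterpart} $\Alg \Lo$ is the class of algebras in which indiscernible elements are equal. It is a subdirect class and it contains each $\alg{A}^{*}$. If $\Lo$ is determined by matrices over algebras in some variety, then this variety contains $\Alg \Lo$~\cite[Fact~2.1]{PP}.

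\begin{definition}[\cite{PP}]
A \emph{parametrized local EDCF} for $\Lo$ on $\K$ consists of a family $\Psi_n$ of sets of equations $\Theta(\tuple{x}, y, \tuple{z})$ for each $n \in \omega$, where $\tuple{x} = x_1, \dots, x_n$, such that for all $\tuple{a}, b \in \alg{A} \in \K$
\[
b \in \Fg^{\alg{A}}(\tuple{a}) \iff \alg{A} \vDash \Theta(\tuple{a}, b, \tuple{c}) \text{ for some } \Theta \in \Psi_n \text{ and } \tuple{c} \in \alg{A}.
\]
It is a \emph{local EDCF} if the \emph{parameters} $\tuple{z}$ are absent, a \emph{parametrized EDCF} if each $\Psi_n$ is a singleton $\{\Theta_n\}$, and a \emph{global EDCF} if both hold. In the last two cases it is \emph{finitary} if each $\Theta_n$ is finite.
\end{definition}

Our definitions will be built from sets of equations which guarantee membership in a filter in all algebras, whether or not they lie in $\K$.

\begin{definition}
An \emph{$n$-certificate} is a finite set of equations $\Pi(\tuple{x}, y, \tuple{z})$ such that, in every algebra $\alg{A}$, if $\alg{A} \vDash \Pi(\tuple{a}, b, \tuple{c})$ then $b \in \Fg^{\alg{A}}(\tuple{a})$.
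\end{definition}

Substituting terms for the parameters of a certificate yields a certificate. The next lemma is implicit in the proof of~\cite[Theorem~3.7]{PP}.

\begin{lemma} \label{lem: cert}
If $b \in \Fg^{\alg{A}}(\tuple{a})$, then $\alg{A} \vDash \Pi(\tuple{a}, b, \tuple{c})$ for some certificate $\Pi$ and some $\tuple{c} \in \alg{A}$. If moreover $\tuple{a}, b$ generate $\alg{A}$, then $\Pi$ can be taken to be parameter-free.
\end{lemma}

\begin{proof}
Let $F$ be the set of those $b$ for which such $\Pi$ and $\tuple{c}$ exist. The certificate $\{y \approx x_i\}$ shows that $a_i \in F$. Consider a valid rule $\gamma_1, \dots, \gamma_m \vdash \varphi$ in the variables $\tuple{u}$, and suppose that $\gamma_i(\tuple{d}) \in F$ is witnessed by $\Pi_i(\tuple{x}, y, \tuple{z}_i)$ for each $i$. Rename the variables so that $\tuple{x}, y, \tuple{u}, \tuple{z}_1, \dots, \tuple{z}_m$ are disjoint. Then
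\[
\{ y \approx \varphi(\tuple{u}) \} \cup \bigcup_{i} \Pi_i(\tuple{x}, \gamma_i(\tuple{u}), \tuple{z}_i)
\]
is a certificate witnessing $\varphi(\tuple{d}) \in F$. So $F$ is a filter, which proves the first claim. For the second, write the elements $\tuple{c}$ as terms in $\tuple{a}, b$ and substitute these terms for the parameters.
\end{proof}

\section{Parametrized EDCF}
\label{sec: param}

In this section and the next, $\K$ is an arbitrary subdirect class. We do not require it to contain $\Alg \Lo$. Our substitute for closure under subalgebras is that every subalgebra of a member of $\K$ is a retract of a member of $\K$. The construction comes from the usual proof of Kogalovski\u{\i}'s theorem that varieties are generated by subdirect products and homomorphic images~\cite{Kog}.

\begin{lemma} \label{lem: retract}
Let $\alg{A} \leq \alg{B} \in \K$ and let $e\colon \alg{B} \to \alg{B}^{\omega}$ be the diagonal embedding. There are a subdirect power $\alg{D} \leq \alg{B}^{\omega}$ containing $e[\alg{A}]$ and a homomorphism $r\colon \alg{D} \to \alg{A}$ with $r(e(a)) = a$ for all $a \in \alg{A}$. In particular $\alg{D} \in \K$.
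\end{lemma}

\begin{proof}
Let $\alg{D}$ consist of the sequences which are eventually constant with a value in $\alg{A}$, and let $r$ return that value. Each projection maps $\alg{D}$ onto $\alg{B}$.
\end{proof}

The second tool takes us from $\K$ to $\Q(\K)$.

\begin{lemma} \label{lem: generic}
For each certificate $\Pi(\tuple{x}, y, \tuple{z})$ there is an algebra $\alg{P}_{\Pi}$ with generators $\tuple{x}, y, \tuple{z}$ such that
\begin{enumerate}[(i)]
\item $\alg{P}_{\Pi}$ is a subalgebra of a member of $\K$ and its generators satisfy $\Pi$,
\item if its generators satisfy an equation $\varepsilon$, then $\Q(\K) \vDash \bigwedge \Pi \Rightarrow \varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Factor the term algebra over $\tuple{x}, y, \tuple{z}$ by the intersection of the kernels of all homomorphisms into members of $\K$ which satisfy $\Pi$. The quotient embeds into a product of members of $\K$, and this product lies in $\K$. If the generators satisfy $\varepsilon$, then $\bigwedge \Pi \Rightarrow \varepsilon$ holds in $\K$. Since $\Pi$ is finite, this is a quasi-equation, so it holds in $\Q(\K)$.
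\end{proof}

Following~\cite{PP}, we say that $\Lo$ has \emph{absolute factor determined compact filters} on $\K$ if $\Fg^{\alg{A}}(\tuple{a}) = \prod_{i \in I} \Fg^{\alg{A}_i}(\pi_i(\tuple{a}))$ whenever $\tuple{a} \in \alg{A} = \prod_{i \in I} \alg{A}_i$ with all $\alg{A}_i \in \K$. The equivalence of the first two conditions below is part of~\cite[Theorem~3.13]{PP}. The third condition is new.

\begin{theorem} \label{thm: param}
The following are equivalent for each logic $\Lo$ and subdirect class~$\K$:
\begin{enumerate}[(i)]
\item $\Lo$ has a parametrized EDCF on $\K$.
\item $\Lo$ has absolute factor determined compact filters on $\K$.
\item $\Lo$ has a finitary parametrized EDCF on $\Q(\K)$ consisting of certificates.
\end{enumerate}
\end{theorem}

\begin{proof}
(iii)$\Rightarrow$(i) is trivial, and (i)$\Rightarrow$(ii) holds because parameters in a product can be chosen coordinatewise.

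(ii)$\Rightarrow$(iii): fix $n$. For each $n$-certificate $\Pi$, Lemma~\ref{lem: retract} provides $\alg{D}_{\Pi} \in \K$ and homomorphisms $e_{\Pi}\colon \alg{P}_{\Pi} \to \alg{D}_{\Pi}$ and $r_{\Pi}\colon \alg{D}_{\Pi} \to \alg{P}_{\Pi}$ such that $r_{\Pi} \circ e_{\Pi}$ is the identity. In $\alg{D} := \prod_{\Pi} \alg{D}_{\Pi}$ take $a_i := (e_{\Pi}(x_i))_{\Pi}$ and $b := (e_{\Pi}(y))_{\Pi}$. We have $y \in \Fg^{\alg{P}_{\Pi}}(\tuple{x})$ for each $\Pi$, so $b \in \Fg^{\alg{D}}(\tuple{a})$ by~\eqref{eq: hom} and (ii). By Lemma~\ref{lem: cert}, $\alg{D} \vDash \Theta_n(\tuple{a}, b, \tuple{c})$ for some certificate $\Theta_n$ and some $\tuple{c}$.

Project onto $\alg{D}_{\Pi}$ and apply $r_{\Pi}$. This shows that the generators of $\alg{P}_{\Pi}$ satisfy $\Theta_n(\tuple{x}, y, \tuple{t})$ for some terms $\tuple{t}$, whence
\[
\Q(\K) \vDash \bigwedge \Pi(\tuple{x}, y, \tuple{z}) \Rightarrow \bigwedge \Theta_n(\tuple{x}, y, \tuple{t}(\tuple{x}, y, \tuple{z})).
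\]
Thus in $\Q(\K)$ each tuple which satisfies some certificate satisfies $\Theta_n$ for suitable parameters. By Lemma~\ref{lem: cert}, $\Theta_n$ defines $n$-generated filters on $\Q(\K)$.
\end{proof}

\section{Local and global EDCF}
\label{sec: global}

The absolute FEP is defined in~\cite{PP} for prevarieties. We extend it to subdirect classes in the least demanding way, by ignoring subalgebras which fall outside the class.

\begin{definition}
$\Lo$ has the \emph{absolute FEP} on $\K$ if $\Fg^{\alg{A}}(\tuple{a}) = \alg{A} \cap \Fg^{\alg{B}}(\tuple{a})$ whenever $\tuple{a} \in \alg{A} \leq \alg{B}$ and \emph{both} $\alg{A}$ and $\alg{B}$ lie in $\K$.
\end{definition}

\begin{theorem} \label{thm: local}
The following are equivalent for each logic $\Lo$ and subdirect class~$\K$:
\begin{enumerate}[(i)]
\item $\Lo$ has a local EDCF on $\K$.
\item $\Lo$ has the absolute FEP on $\K$.
\item The parameter-free certificates form a local EDCF for $\Lo$ on $\Q(\K)$.
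\end{enumerate}
\end{theorem}

\begin{proof}
(iii)$\Rightarrow$(i) is trivial, and (i)$\Rightarrow$(ii) holds because a tuple in $\alg{A} \leq \alg{B}$ satisfies the same equations in both algebras.

(ii)$\Rightarrow$(iii): let $\Pi$ be a certificate, let $\alg{P}_{\Pi} \leq \alg{B} \in \K$, and let $\alg{A}$ be the subalgebra of $\alg{P}_{\Pi}$ generated by $\tuple{x}, y$. Take $\alg{D}$, $e$, $r$ from Lemma~\ref{lem: retract} for $\alg{A} \leq \alg{B}$. We have $y \in \Fg^{\alg{B}}(\tuple{x})$, so $e(y) \in \Fg^{\alg{B}^{\omega}}(e(\tuple{x}))$. Both $\alg{D}$ and $\alg{B}^{\omega}$ lie in $\K$, so (ii) gives $e(y) \in \Fg^{\alg{D}}(e(\tuple{x}))$. Applying $r$, we get $y \in \Fg^{\alg{A}}(\tuple{x})$.

By Lemma~\ref{lem: cert}, the elements $\tuple{x}, y$ of $\alg{P}_{\Pi}$ satisfy a parameter-free certificate $\Theta$. Hence $\Q(\K) \vDash \bigwedge \Pi \Rightarrow \bigwedge \Theta$. Since $\Pi$ was arbitrary, (iii) follows from Lemma~\ref{lem: cert}.
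\end{proof}

The algebra $\alg{D}$ was used above as a subalgebra of $\alg{B}^{\omega}$. Using it instead as a subdirect power of $\alg{B}$ allows us to derive the absolute FEP from the existence of smallest congruences.

\begin{theorem} \label{thm: global}
The following are equivalent for each logic $\Lo$ and subdirect class~$\K$:
\begin{enumerate}[(i)]
\item $\Lo$ has a global EDCF on $\K$.
\item For all $\tuple{a}, b \in \alg{A} \in \K$ there is a smallest $\K$-congruence $\theta$ on $\alg{A}$ such that $b \in \Fg^{\alg{A},\theta}(\tuple{a})$.
\item For each subdirect product $\alg{A} \leq \prod_{i \in I} \alg{A}_i$ of members of $\K$ and all $\tuple{a} \in \alg{A}$
\[
\Fg^{\alg{A}}(\tuple{a}) = \alg{A} \cap \prod_{i \in I} \Fg^{\alg{A}_i}(\pi_i(\tuple{a})).
\]
\item $\Lo$ has the absolute FEP and absolute factor determined compact filters on $\K$.
\item $\Lo$ has a finitary global EDCF on $\Q(\K)$ consisting of certificates.
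\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii): let $(\Theta_n)_{n \in \omega}$ be a global EDCF on $\K$. For a $\K$-congruence $\theta$ on any algebra $\alg{A}$ we have $b \in \Fg^{\alg{A},\theta}(\tuple{a})$ if and only if $\Theta_n(\tuple{a}, b) \subseteq \theta$. The intersection of all such $\K$-congruences is the smallest one.

(ii)$\Rightarrow$(iii): the inclusion from left to right holds by~\eqref{eq: hom}. If $b$ belongs to the right-hand side, then each $\ker \pi_i$ is a $\K$-congruence $\theta$ with $b \in \Fg^{\alg{A},\theta}(\tuple{a})$. The smallest such congruence lies below all of these kernels, so it is the identity. Thus $b \in \Fg^{\alg{A}}(\tuple{a})$.

(iii)$\Rightarrow$(iv): the claim about direct products is a special case of (iii). Suppose that $\tuple{a}, b \in \alg{A} \leq \alg{B} \in \K$ and $b \in \Fg^{\alg{B}}(\tuple{a})$, and take $\alg{D}$, $e$, $r$ from Lemma~\ref{lem: retract}. Each projection of $\alg{D}$ onto $\alg{B}$ sends $e(\tuple{a}), e(b)$ to $\tuple{a}, b$. So $e(b) \in \Fg^{\alg{D}}(e(\tuple{a}))$ by (iii), and applying $r$ gives $b \in \Fg^{\alg{A}}(\tuple{a})$.

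(iv)$\Rightarrow$(v): fix $n$. By Theorem~\ref{thm: param}, a single certificate $\Pi$ defines $n$-generated filters on $\Q(\K)$ with parameters. By Theorem~\ref{thm: local}, the elements $\tuple{x}, y$ of $\alg{P}_{\Pi} \in \Q(\K)$ satisfy a parameter-free certificate $\Theta_n$. Then $\Q(\K) \vDash \bigwedge \Pi \Rightarrow \bigwedge \Theta_n$, so $\Theta_n$ defines $n$-generated filters on $\Q(\K)$.

(v)$\Rightarrow$(i) is trivial.
\end{proof}

Finite subdirect products would not suffice in (iii). For {\L}ukasiewicz logic the finite case follows from the congruence distributivity of MV-algebras, yet this logic has no global EDCF~\cite[Section~8]{PP}.

For the algebraic counterpart, a single algebra is enough to test condition (ii).

\begin{theorem} \label{thm: main}
The following are equivalent for every logic $\Lo$:
\begin{enumerate}[(i)]
\item $\Lo$ has a global EDCF on $\Alg \Lo$.
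\item $\Lo$ has a finitary global EDCF on $\Q(\Alg \Lo)$.
\item For all $\tuple{a}, b \in \alg{A} \in \Alg \Lo$ there is a smallest $(\Alg \Lo)$-congruence $\theta$ on $\alg{A}$ such that $b \in \Fg^{\alg{A},\theta}(\tuple{a})$.
\item For each $n \in \omega$ and distinct variables $x_1, \dots, x_n, y$ there is a smallest $(\Alg \Lo)$-congruence $\theta$ on $\Fm$ such that $y \in \Fg^{\Fm,\theta}(\tuple{x})$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first three conditions are equivalent by Theorem~\ref{thm: global}, and the first paragraph of its proof shows that (i) implies (iv).

(iv)$\Rightarrow$(i): let $\theta$ be as in (iv). Apply Lemma~\ref{lem: cert} to $\Fm/\theta$ and substitute formulas representing the parameters. This yields a certificate $\Pi_0(\tuple{x}, y, \tuple{z}) \subseteq \theta$ with $\tuple{z}$ finite. Then $\Theta_n := \Pi_0(\tuple{x}, y, y, \dots, y)$ is a parameter-free certificate. It remains to show that $\alg{B} \vDash \Theta_n(\tuple{a}, b)$ whenever $\alg{B} \in \Alg \Lo$ and $b \in \Fg^{\alg{B}}(\tuple{a})$.

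Choose a certificate $\Pi(\tuple{x}, y, \tuple{u})$, with $\tuple{u}$ finite and disjoint from $\tuple{z}$, and a tuple $\tuple{c}$ such that $\alg{B} \vDash \Pi(\tuple{a}, b, \tuple{c})$. Let $H$ be the set of homomorphisms $\Fm \to \alg{B}$ which send $\tuple{x}$ to $\tuple{a}$, send $\tuple{u}$ to $\tuple{c}$, and send $y$ and each variable in $\tuple{z}$ to $b$. Put $\eta := \bigcap_{h \in H} \ker h$.

We claim that $\Fm/\eta \in \Alg \Lo$. Suppose that $h(s) \neq h(t)$ for some $h \in H$. As $\alg{B} \in \Alg \Lo$, there are a translation $v \mapsto p(v, \tuple{d})$ and a filter $F$ on $\alg{B}$ which contains exactly one of $p(h(s), \tuple{d})$ and $p(h(t), \tuple{d})$. Take variables $\tuple{w}$ which do not occur in $s, t, \tuple{x}, y, \tuple{z}, \tuple{u}$, and redefine $h$ on them so that $h(\tuple{w}) = \tuple{d}$. We still have $h \in H$, so $h$ induces a homomorphism $\Fm/\eta \to \alg{B}$. The preimage of $F$ contains exactly one of $p(s, \tuple{w})/\eta$ and $p(t, \tuple{w})/\eta$. Thus $s/\eta$ and $t/\eta$ are discernible, as claimed.

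Since $\Pi \subseteq \eta$, we have $y \in \Fg^{\Fm,\eta}(\tuple{x})$. Therefore $\Pi_0 \subseteq \theta \subseteq \eta$, and applying any $h \in H$ gives $\alg{B} \vDash \Theta_n(\tuple{a}, b)$.
\end{proof}

To see that these theorems cannot be extended from $\Q(\K)$ to $\V(\K)$, we introduce a family of logics which will also be needed in Section~\ref{sec: decide}. Let $X := \{0,1\}^3$ and $\top := (1,1,1)$, and write $a[i]$ for the $i$-th bit of $a \in X$. A \emph{cube algebra} is an algebra $\alg{A}$ whose universe includes $X$ and whose operations include $\wedge$ and $j$, computed as follows. Any argument outside $X$ is first replaced by $\top$. Then $\wedge$ is the bitwise minimum and $ja := (1, a[2], 1)$. The logic $\Lo_{\alg{A}}$ is determined by the two matrices $\pair{\alg{A}}{F_1}$ and $\pair{\alg{A}}{F_3}$, where
\[
F_i := (A \setminus X) \cup \{ a \in X \mid a[i] = 1 \}.
\]

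In a cube algebra $\wedge$ is commutative and associative, and
\begin{align*}
x \wedge x \wedge y & \approx x \wedge y, & x \wedge jx & \approx x \wedge x, \\
j(x \wedge y) & \approx jx \wedge jy, & jjx & \approx jx \approx jx \wedge jx.
\end{align*}
Let $s \leq t$ abbreviate $s \wedge t \approx s \wedge s$. On each algebra in $\V(\alg{A})$ this is a preorder in which $a \wedge b$ is a greatest lower bound of $a$ and $b$. Inspecting the three bits separately, we see that
\begin{equation} \label{eq: edc}
\gamma_1, \dots, \gamma_n \vdash_{\Lo_{\alg{A}}} \varphi \iff \alg{A} \vDash \gamma_1 \wedge \dots \wedge \gamma_n \wedge j\varphi \leq \varphi.
\end{equation}
For $b, b' \in \alg{B} \in \V(\alg{A})$, write $b \sim b'$ if
\[
b = b \wedge b, \quad b' = b' \wedge b', \quad jb = jb', \quad b \wedge jm = b' \wedge jm \text{ for some } m \in \alg{B}.
\]

\begin{lemma} \label{lem: cube}
Let $\alg{A}$ be a cube algebra and $\alg{B} \in \V(\alg{A})$. For the logic $\Lo_{\alg{A}}$:
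\begin{enumerate}[(i)]
\item $b \in \Fg^{\alg{B}}(\tuple{a})$ if and only if $a_1 \wedge \dots \wedge a_n \wedge jm \leq b$ for some $m \in \alg{B}$.
\item If $b \sim b'$, then $b$ and $b'$ lie in the same filters, $jb \sim jb'$, and $b \wedge c \sim b' \wedge c$ for each $c \in \alg{B}$.
\item If $\sim$ only relates equal elements of $\alg{B}$, then one can take $m := b$ in (i).
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The elements $b$ satisfying the right-hand side form an upset which contains each $a_i$ and each $jm$. It is closed under $\wedge$ because $jm \wedge jm' = j(m \wedge m')$. By~\eqref{eq: edc} it is a filter. Conversely, the rules $\emptyset \vdash jx$ and $x, y \vdash x \wedge y$ and $x \wedge y \vdash y$ are valid, so each filter is an upset which is closed under $\wedge$ and contains each $jm$.

(ii) This follows from the same three rules and the displayed identities.

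(iii) Suppose that $a_1 \wedge \dots \wedge a_n \wedge jm \leq b$, and put $c := a_1 \wedge \dots \wedge a_n \wedge jb$. Then $c = c \wedge c$, $jc = j(c \wedge b)$, and $c \wedge jm = c \wedge b \wedge jm$. So $c \sim c \wedge b$. Hence $c = c \wedge b$, which gives $c \leq b$.
\end{proof}

\begin{example} \label{ex: variety}
Let $\alg{A} := \langle X, \wedge, j, k \rangle$, where $k(a) := (1, 1, a[2])$. Then $\Lo_{\alg{A}}$ has a global EDCF on $\Alg \Lo_{\alg{A}}$ but no local EDCF on $\V(\Alg \Lo_{\alg{A}})$.
\end{example}

\begin{proof}
Let $b \sim b'$ in $\alg{B} \in \Alg \Lo_{\alg{A}}$. By Lemma~\ref{lem: cube}(ii) and the identity $k(x) \approx k(jx)$, each translation sends $b, b'$ to elements which are equal or related by $\sim$. So $b$ and $b'$ are indiscernible, hence equal. Lemma~\ref{lem: cube}(iii) now gives a global EDCF.

The sets $F_1$, $k^{-1}[F_3]$, $F_3$ separate the points of $\alg{A}$, so $\alg{A} \in \Alg \Lo_{\alg{A}}$. The kernel of $a \mapsto (a[1]\,a[2], a[2], a[3])$ is a congruence of $\alg{A}$. Let $\alg{B}$ now be the quotient. For $b := (0,1,1)$ and $m := (1,0,1)$ we have $jm \leq b$ in $\alg{B}$, so $b \in \Fg^{\alg{B}} \emptyset$. The elements with second bit $1$ form a subalgebra $\alg{C} \leq \alg{B}$ on which $j$ is constantly $\top$. Since $\top \nleq b$, we have $b \notin \Fg^{\alg{C}} \emptyset$. Thus the absolute FEP fails on $\V(\Alg \Lo_{\alg{A}})$.
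\end{proof}

\section{The EDCF and the DDT for weakly algebraizable logics}
\label{sec: ddt}

A logic has the \emph{local DDT} if there is a family $\Phi$ of sets of formulas $I(x,y)$ such that $\Gamma, \varphi \vdash_{\Lo} \psi$ holds exactly when $\Gamma \vdash_{\Lo} I(\varphi, \psi)$ for some $I \in \Phi$. It has the \emph{global DDT} if $\Phi$ can be taken to be a singleton. By~\cite[Theorem~7.8 and Corollary~7.10]{PP} these properties match the local and global EDCF for algebraizable logics. We extend this to the strictly larger class of weakly algebraizable logics, where the parametrized case was already known~\cite[Theorem~7.5]{PP}.

Let $\Omega F$ be the largest congruence compatible with a filter $F$. We need three standard properties of a weakly algebraizable logic $\Lo$ (see~\cite{CJ} or~\cite[Chapter~6]{Font}). On each algebra, $\Omega$ is an order isomorphism from filters onto $(\Alg \Lo)$-congruences. There is a set of formulas $\Delta(x, y, \tuple{z})$ such that $\pair{a}{b} \in \Omega F$ if and only if $\Delta(a, b, \tuple{c}) \subseteq F$ for all $\tuple{c}$. And there is a set of equations $\tau(x)$ such that $a \in F$ if and only if $\tau(a) \subseteq \Omega F$.

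\begin{theorem} \label{thm: ddt}
A weakly algebraizable logic $\Lo$ has the local (global) DDT if and only if it has a local (global) EDCF on $\Alg \Lo$.
\end{theorem}

\begin{proof}
On $\alg{A} \in \Alg \Lo$ the map $\Omega$ sends the smallest filter to the identity, so $\tau$ defines the smallest filter. By~\cite[Fact~7.12]{PP}, the local (global) DDT together with an equational definition of the smallest filter implies the local (global) EDCF.

Conversely, by Theorems~\ref{thm: local} and~\ref{thm: global} we may assume that $1$-generated filters are defined by a family $\Psi_1$ of parameter-free certificates, which is a singleton in the global case. For $\Theta(x,y) \in \Psi_1$, let $E_{\Theta}$ be the union of the sets $\Delta(s, t, \tuple{\chi})$, where $s \approx t$ is in $\Theta$ and $\tuple{\chi}$ ranges over tuples of formulas. The theory $T$ generated by $E_{\Theta} \cup \{x\}$ satisfies $\Theta \subseteq \Omega T$. Since $\Theta$ is a certificate and $T/\Omega T$ is a filter, $y \in T$. Thus $E_{\Theta}, x \vdash_{\Lo} y$. Substituting $x$ for all variables other than $y$ turns $E_{\Theta}$ into a set $I_{\Theta}(x,y) \subseteq E_{\Theta}$ with $I_{\Theta}(x,y), x \vdash_{\Lo} y$. So $\Gamma \vdash_{\Lo} I_{\Theta}(\varphi, \psi)$ implies $\Gamma, \varphi \vdash_{\Lo} \psi$.

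Now suppose that $\Gamma, \varphi \vdash_{\Lo} \psi$. Let $T$ be the theory generated by $\Gamma$ and let $\pi\colon \Fm \to \Fm/\Omega T$ be the quotient map. For each filter $F$ on the quotient we have $\Omega T \subseteq \Omega \pi^{-1}[F]$, hence $T \subseteq \pi^{-1}[F]$. It follows that $\pi(\psi) \in \Fg^{\Fm/\Omega T}(\pi(\varphi))$. So $\Theta(\varphi, \psi) \subseteq \Omega T$ for some $\Theta \in \Psi_1$, and therefore $I_{\Theta}(\varphi, \psi) \subseteq T$.
\end{proof}

\section{Deciding the EDCF}
\label{sec: decide}

In this section signatures are finite and the EDCF is always understood to be on $\Alg \Lo$. A \emph{conjunction} is a binary connective $\wedge$ such that $x \wedge y$ is interderivable with $\{x, y\}$. We start with the logics which satisfy the closure hypothesis of~\cite{PP}.

\begin{fact} \label{fact: decidable}
There is an algorithm which, given a finite matrix whose logic $\Lo$ has a conjunction and for which $\Alg \Lo$ is closed under subalgebras, decides whether $\Lo$ has a local EDCF and whether it has a global EDCF.
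\end{fact}

\begin{proof}
After factoring the matrix $\pair{\alg{A}}{F}$ by $\Omega F$, we have $\alg{A} \in \Alg \Lo \subseteq \V(\alg{A})$. The finitely generated free algebras of $\V(\alg{A})$ are computable subalgebras of finite powers of $\alg{A}$, so they lie in $\Alg \Lo$. A subset of a finite $\alg{B} \in \V(\alg{A})$ is a filter as soon as it is closed under the valid rules in $|B|$ variables, and up to equivalence in $\alg{A}$ there are finitely many of these. We can therefore list the members of $\Alg \Lo$ with at most $N := \max(3, |A|^{|A|^2})$ generators, together with their filters.

Write $a \prec b$ if $b$ lies in the filter generated by $a$ on the subalgebra generated by $a, b$. Equivalently, $a, b$ satisfy a parameter-free certificate. The absolute FEP implies the following decidable condition:
\begin{equation} \label{eq: bounded}
b \in \Fg^{\alg{B}}(a) \implies a \prec b \qquad \text{for each $N$-generated } \alg{B} \in \Alg \Lo.
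\end{equation}

Conversely, assume~\eqref{eq: bounded} and take any $\alg{B} \in \Alg \Lo$. Its $3$-generated subalgebras lie in $\Alg \Lo$, so $\prec$ is transitive on $\alg{B}$. Next, let $\gamma \vdash_{\Lo} \varphi$. For each pair of values which $\pair{\gamma}{\varphi}$ takes in $\alg{A}$ choose one valuation producing it, and identify any two variables which have equal values under each chosen valuation. The result is a valid rule $\gamma' \vdash \varphi'$ in at most $N$ variables with the same pairs of values. Applying~\eqref{eq: bounded} to the free algebra gives a parameter-free certificate $\Theta$ with $\alg{A} \vDash \Theta(\gamma', \varphi')$, and so $\alg{A} \vDash \Theta(\gamma, \varphi)$. Each instance of $\gamma \vdash \varphi$ in $\alg{B}$ thus belongs to $\prec$.

Consider the elements reachable from $a$ by finite chains of such instances. They are closed under $\wedge$, because $x \vdash x \wedge x$ is valid and $\gamma \vdash \varphi$ yields $\gamma \wedge z \vdash \varphi \wedge z$ and $z \wedge \gamma \vdash z \wedge \varphi$. They therefore form a filter, since several premises can be replaced by their conjunction and a theorem $\varphi$ by the rule $z \vdash \varphi$ with $z$ fresh. Hence $b \in \Fg^{\alg{B}}(a)$ implies $a \prec b$. The absolute FEP follows: for $n \geq 1$ we have $\Fg(\tuple{a}) = \Fg(a_1 \wedge \dots \wedge a_n)$, and $\Fg \emptyset$ is either empty or equal to $\Fg(\varphi(b))$ for a theorem $\varphi(x)$. By Theorem~\ref{thm: local}, condition~\eqref{eq: bounded} decides the local EDCF.

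A global EDCF requires a local EDCF and a theorem, and both can be tested. If they exist, list up to isomorphism the finitely many triples $\langle \alg{C}_i, a_i, b_i \rangle$ where $a_i, b_i$ generate $\alg{C}_i \in \Alg \Lo$ and $a_i \prec b_i$. A global EDCF implies that $(a_i)_i \prec (b_i)_i$ in $\prod_i \alg{C}_i$, which is decidable. Conversely, a parameter-free certificate witnessing this holds in every triple. It therefore defines $1$-generated filters, and the other compact filters reduce to these as above.
\end{proof}

\begin{theorem} \label{thm: undecidable}
It is undecidable whether the logic of a given finite matrix has a global EDCF, and likewise whether it has a local EDCF. This holds even for logics with a conjunction and a parametrized EDCF.
\end{theorem}

The proof occupies most of the remainder of the section. By Lemma~\ref{lem: cube}, a cube algebra yields a global EDCF if elements related by $\sim$ are always indiscernible. We add operations so that the only translations which might tell such elements apart are indexed by words, and so that a word fails to do so when a given grammar generates it. Reading a grammar as a set of Horn rules about paths is familiar from Shmueli's work on Datalog~\cite{Shm}. Obtaining algebras in a finitely generated variety by collapsing the tuples of a subpower which have a zero coordinate is a device used by McKenzie~\cite{McK}.

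A \emph{marked grammar} $\G$ is a context-free grammar with start symbol $S$ and terminals $\Sigma \cup \{\lm, \rmk\}$, where $\lm, \rmk \notin \Sigma$, whose language is included in $\lm \Sigma^{*} \rmk$ and whose productions all have the form $N \to QP$. Here $Q$ and $P$ may be terminals or non-terminals. Call $\G$ \emph{full} if its language is all of $\lm \Sigma^{*} \rmk$. It is undecidable whether a context-free grammar generates $\Sigma^{*}$~\cite{BPS}. Adding end markers, passing to Chomsky normal form, and eliminating the productions $N \to a$ by substitution, we see that fullness is undecidable.

Fix a marked grammar $\G$ and let $\Lambda$ be the set of all its symbols. Let $Z$ consist of the subsets of $\Lambda \cup \{\sharp\}$, where $\sharp$ is a new symbol, and one further element $*$. For $P \in \Lambda$ we define maps $R^0_P, R^1_P\colon Z^2 \to \{0,1\}$. Both have value $0$ if either argument is $*$. Otherwise:
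\begin{itemize}
\item $R^1_P(z, z') = 1$ if and only if $\sharp \in z$ implies $P \in z'$.
\item $R^0_P(z, z') = 1$ if and only if $P \neq S$, $R^1_P(z, z') = 1$, and $Q \in z$ implies $N \in z'$ for each production $N \to QP$.
\end{itemize}
Directly from these definitions, for each production $N \to QP$
\begin{equation} \label{eq: horn}
R^0_Q(z, z') \, R^0_P(z', z'') \leq R^1_N(z, z'').
\end{equation}

The universe of the algebra $\alg{A}_{\G}$ is the disjoint union of four \emph{sorts}
\[
X, \qquad Z, \qquad U := \{0,1\}, \qquad W := U \times Z,
\]
with \emph{default} elements $\top$, $*$, $0$, and $(0,*)$ respectively. Each argument place of each operation has a sort, and an argument of any other sort is first replaced by the default of the required sort. The operations are $\wedge$ and $j$ on $X$ together with the following, for $P \in \Lambda$ and $a \in \Sigma$:
\begin{align*}
\cdot & \colon U \times U \to U, & u \cdot v & := uv, \\
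\sw & \colon X \times U \times U \to U, & \sw(x, u, v) & := \begin{cases} u & \text{if } x[1] = x[2] = 1, \\ v & \text{otherwise,} \end{cases} \\
t_P & \colon X \times Z \times Z \to U, & t_P(x, z, z') & := R^{x[1]}_P(z, z'), \\
f_{\lm} & \colon U \times Z \times Z \to W, & f_{\lm}(u, z, z') & := (u R^0_{\lm}(z, z'), z'), \\
f_a & \colon W \times Z \to W, & f_a((u, z), z') & := (u R^0_a(z, z'), z'), \\
f_{\rmk} & \colon W \times Z \to X, & f_{\rmk}((u, z), z') & := \begin{cases} \top & \text{if } z' = *, \\ (1, 1, u R^0_{\rmk}(z, z')) & \text{otherwise.} \end{cases}
\end{align*}
This is an ordinary one-sorted finite cube algebra. Let $\Lo_{\G}$ be its logic.

For a word $w = w_1 \dots w_k \in \lm \Sigma^{*} \rmk$ define the term
\[
p_w(u, z_0, \dots, z_k) := f_{w_k}(\dots f_{w_2}(f_{w_1}(u, z_0, z_1), z_2) \dots, z_k).
\]
For arguments of the proper sorts, its value in $\alg{A}_{\G}$ is $\top$ if $z_k = *$, and otherwise
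\begin{equation} \label{eq: path}
p_w(u, \tuple{z}) = \Big(1, 1, u \prod_{i=1}^{k} R^0_{w_i}(z_{i-1}, z_i)\Big).
\end{equation}
When $w$ is fixed, we say that $P \in \Lambda$ \emph{spans} $(i, l)$ if $0 \leq i < l \leq k$ and $P$ derives $w_{i+1} \dots w_l$ in zero or more steps.

\begin{lemma} \label{lem: collapse}
Suppose that $\G$ generates $w$ and that $b \sim b'$ in $\alg{B} \in \V(\alg{A}_{\G})$. Then $p_w(\sw(b, u, v), \tuple{d}) = p_w(\sw(b', u, v), \tuple{d})$ for all $u, v, \tuple{d} \in \alg{B}$.
\end{lemma}

\begin{proof}
Put $b^{+} := b \wedge jb'$ and $b^{-} := b \wedge b'$, and let
\[
q(y) := p_w(\sw(b^{-}, u, \sw(b^{+}, y, v)), \tuple{d}).
\]
We verify equalities in $\alg{B}$ by treating $b, b', u, v, \tuple{d}, y$ as variables and checking that they are identities of $\alg{A}_{\G}$. There $b^{-}$ lies bitwise below $b^{+}$, so
\[
q(u) = p_w(\sw(b^{+}, u, v), \tuple{d}), \qquad q(v) = p_w(\sw(b^{-}, u, v), \tuple{d}).
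\]
In $\alg{B}$ we have $b^{+} = b \wedge jb = b$, and $b^{-}$ is symmetric in $b$ and $b'$. It therefore suffices to prove $q(u) = q(v)$.

Call a valuation in $\alg{A}_{\G}$ \emph{critical} if the value of $q(y)$ under it depends on $y$. The terms $b^{+}$ and $b^{-}$ always have the same second bit. So by~\eqref{eq: path}, under a critical valuation
\begin{equation} \label{eq: critical}
b^{+}[1] = 1, \qquad b^{-}[1] = 0, \qquad R^0_{w_i}(d_{i-1}, d_i) = 1 \text{ for all } i.
\end{equation}
Identities of the form $q(s) \approx q(s')$ need only be checked under critical valuations.

On the other hand, in $\alg{B}$ we have $b^{+} \wedge jm = b^{-} \wedge jm$ for some $m$, since $b \sim b'$. The identity $t_P(x, z, z') \approx t_P(x \wedge jx', z, z')$ then gives
\begin{equation} \label{eq: modes}
t_P(b^{+}, d_i, d_l) = t_P(b^{-}, d_i, d_l) \quad \text{in } \alg{B}.
\end{equation}

Call $e \in \alg{B}$ \emph{neutral} if $q(y \cdot e) = q(y)$ for all $y \in \alg{B}$. We show by induction on $l - i$ that $t_N(b^{-}, d_i, d_l)$ is neutral whenever $N \in \Lambda$ spans $(i, l)$. If $N$ is a terminal, then $l = i + 1$ and $N = w_l$, and the required equality is an identity by~\eqref{eq: critical}. Otherwise there are a production $N \to QP$ and an index $h$ such that $Q$ spans $(i, h)$ and $P$ spans $(h, l)$. The elements $e_1 := t_Q(b^{-}, d_i, d_h)$ and $e_2 := t_P(b^{-}, d_h, d_l)$ are neutral by induction. For $e := t_N(b^{+}, d_i, d_l)$ we obtain
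\[
q(y \cdot e) = q(y \cdot e \cdot e_1 \cdot e_2) = q(y \cdot e_1 \cdot e_2) = q(y),
\]
where the middle equality is an identity by~\eqref{eq: horn} and~\eqref{eq: critical}. In view of~\eqref{eq: modes}, this completes the induction.

Since $S$ spans $(0, k)$, the element $e := t_S(b^{-}, d_0, d_k)$ is neutral. Under critical valuations this term has the value $R^0_S(d_0, d_k) = 0$, so $q(u \cdot e) \approx q(v \cdot e)$ is an identity. Hence $q(u) = q(v)$.
\end{proof}

\begin{lemma} \label{lem: full}
If $\G$ is full, then $\Lo_{\G}$ has a global EDCF.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem: cube}(iii) it suffices to show that if $b \sim b'$ in $\alg{B} \in \V(\alg{A}_{\G})$, then $p(b)$ and $p(b')$ lie in the same filters for each translation $p$.

Each basic translation has an input sort and an output sort. If the output sort of one factor of $p$ differs from the input sort of the next, then an identity of $\alg{A}_{\G}$ makes $p$ constant. Similarly, since $b = b \wedge b$ and $b' = b' \wedge b'$, we have $p(b) = p(b')$ if the input sort of the first factor is not $X$. So assume that all sorts match.

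By Lemma~\ref{lem: cube}(ii) we may discard initial factors which come from $\wedge$ and $j$, and we are done if nothing remains. The first factor is then $x \mapsto t_P(x, z, z')$ or $x \mapsto \sw(x, u, v)$. The former identifies $b$ and $b'$, because it takes the same value at $x$ and at $x \wedge jm$.

In the latter case, suppose first that no factor comes from $f_{\rmk}$. Then $p(b)$ and $p(b')$ are values of an operation with output sort $U$ or $W$. Such an operation applied to variables is a theorem of $\Lo_{\G}$, so both elements lie in every filter.

Otherwise, consider the factors up to the first one which comes from $f_{\rmk}$. After the initial factor, they consist of some basic translations $g$ from sort $U$ to sort $U$, then one from $f_{\lm}$, then some from the operations $f_a$, and finally the one from $f_{\rmk}$. Each $g$ can be absorbed using the identity $g(\sw(x, u, v)) \approx \sw(x, g(u), g(v))$. This part of $p$ therefore has the form $x \mapsto p_w(\sw(x, u', v'), \tuple{d})$ with $w \in \lm \Sigma^{*} \rmk$. Since $\G$ is full, Lemma~\ref{lem: collapse} gives $p(b) = p(b')$.
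\end{proof}

\begin{lemma} \label{lem: not full}
If $\G$ is not full, then $\Lo_{\G}$ has no local EDCF.
\end{lemma}

\begin{proof}
Fix $w = w_1 \dots w_k \in \lm \Sigma^{*} \rmk$ not generated by $\G$. Because of the end markers, $S$ spans no pair. For $i, l \in I := \{0, \dots, k\}$, let $z^i_l \in Z$ be $\{\sharp\}$ if $i = l$, and the set of symbols which span $(i, l)$ otherwise. We claim that for both $\epsilon = 0$ and $\epsilon = 1$
\begin{equation} \label{eq: span}
\min_{i \in I} R^{\epsilon}_P(z^i_l, z^i_{l'}) = 1 \iff P \text{ spans } (l, l').
\end{equation}
Suppose that $P$ spans $(l, l')$. Then $P \neq S$. If $\sharp \in z^i_l$, then $i = l$ and so $P \in z^i_{l'}$. If $N \to QP$ is a production and $Q \in z^i_l$, then $N \in z^i_{l'}$. Hence $R^0_P(z^i_l, z^i_{l'}) = 1$ for all $i$. If instead $P$ does not span $(l, l')$, then $R^1_P(z^l_l, z^l_{l'}) = 0$. Since $R^0_P \leq R^1_P$, the claim follows.

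Identify $\alg{A}_{\G}$ with the diagonal of $\alg{A}_{\G}^{I}$ and put $z_l := (z^i_l)_{i \in I}$. Let $\alg{C} \leq \alg{A}_{\G}^{I}$ consist of the following tuples, to each of which we assign a \emph{trace}:
\begin{itemize}
\item tuples $(\alpha, \beta, \gamma_i)_{i \in I} \in X^{I}$ whose first two bits do not depend on $i$, with trace $(\alpha\beta, \beta, \min_i \gamma_i)$;
\item the tuples $z_0, \dots, z_k, * \in Z^{I}$, each of which is its own trace;
\item all tuples $(u_i)_{i \in I} \in U^{I}$, with trace $\min_i u_i$;
\item tuples $(u_i, z(i))_{i \in I} \in W^{I}$ where $z \in \{z_0, \dots, z_k, *\}$, with trace $(\min_i u_i, z)$.
\end{itemize}
These tuples include the defaults and are closed under the operations.

The trace of the value of an operation depends only on the sorts and traces of its arguments. For $t_P$ this holds by~\eqref{eq: span}. For $j$ and $\sw$ it holds because they read only $\beta$ and $\alpha\beta$, respectively, from their argument of sort $X$. For the remaining operations it holds because the minimum of a pointwise product of bits is the product of the minima, and because each tuple of sort $Z$ equals $*$ either everywhere or nowhere. Having the same sort and trace is thus a congruence of $\alg{C}$. Let $\alg{B} \in \V(\alg{A}_{\G})$ be the quotient.

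As in Example~\ref{ex: variety}, the elements $b := (0,1,1)$ and $m := (1,0,1)$ satisfy $jm \leq b$ in $\alg{B}$, so $b \in \Fg^{\alg{B}} \emptyset$. By~\eqref{eq: path} and~\eqref{eq: span}, the translation
\[
x \mapsto p_w(\sw(x, 1, 0), z_0, \dots, z_k)
\]
sends $\top$ to $\top$ and $b$ to $(1,1,0)$. By Lemma~\ref{lem: cube}(i), $\Fg^{\alg{B}} \emptyset$ contains $\top$ but not $(1,1,0)$, since the trace of each value of $j$ ends in $1$. Consequently, in $\alg{B}^{*} \in \Alg \Lo_{\G}$ we have both $b \neq \top$ and $b \in \Fg^{\alg{B}^{*}} \emptyset$.

Let $\alg{E}$ be the subalgebra of $\alg{B}^{*}$ generated by $b$. It is a homomorphic image of the subalgebra of $\alg{A}_{\G}$ generated by $b$, all of whose elements of sort $X$ have second bit $1$. So $j$ is constantly $\top$ on $\alg{E}$. As $\top \wedge b = b \neq \top$, Lemma~\ref{lem: cube}(i) gives $b \notin \Fg^{\alg{E}} \emptyset$. There is therefore no local EDCF on $\Q(\Alg \Lo_{\G})$. By Theorem~\ref{thm: local} there is none on $\Alg \Lo_{\G}$.
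\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: undecidable}]
The logic $\Lo_{\G}$ has a conjunction, and it has a parametrized EDCF by Lemma~\ref{lem: cube}(i). By Lemmas~\ref{lem: full} and~\ref{lem: not full}, having a global EDCF and having a local EDCF are each equivalent to the fullness of $\G$.

It remains to present $\Lo_{\G}$ by one matrix. Evaluate every variable as $\top$. No operation has output sort $Z$, so each argument of sort $Z$ defaults to $*$. By induction every formula then has the value $\top$ or a value outside $X$. This valuation thus satisfies all formulas in both $\pair{\alg{A}_{\G}}{F_1}$ and $\pair{\alg{A}_{\G}}{F_3}$. It follows that a rule is valid in both matrices if and only if it is valid in $\pair{\alg{A}_{\G} \times \alg{A}_{\G}}{F_1 \times F_3}$, which is computable from $\G$.
\end{proof}

The same construction supplies concrete logics with a global EDCF to which Theorem~\ref{thm: main} applies but~\cite[Theorem~4.9]{PP} does not.

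\begin{example}
If $\G$ is full, then $\Lo_{\G}$ has a global EDCF although $\Alg \Lo_{\G}$ is not closed under subalgebras.
\end{example}

\begin{proof}
The translation $u \mapsto p_{\lm\rmk}(u, \emptyset, \emptyset, \emptyset)$ sends $0, 1 \in U$ to $(1,1,0)$ and $\top$. So $0$ and $1$ remain distinct in $\alg{A}_{\G}^{*} \in \Alg \Lo_{\G}$. Let $\alg{C}$ be the image in $\alg{A}_{\G}^{*}$ of the subalgebra $X \cup U \cup (U \times \{*\})$. The operation $f_{\lm}$ is constant on $\alg{C}$, so each translation of $\alg{C}$ sends $0, 1$ either to equal elements or into $U$. Every filter contains $U$, because $x \cdot x$ is a theorem. Thus $0$ and $1$ are indiscernible in $\alg{C}$, and $\alg{C} \notin \Alg \Lo_{\G}$.
\end{proof}

Since every $\Lo_{\G}$ has a parametrized EDCF, our reduction says nothing about that form. We do not know whether it is decidable for finite matrices.

\end{document}
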